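# A Driven Tagged Particle in High-Dimensional Asymmetric Exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a tagged particle with arbitrary jump rates in the exclusion process on $\mathbb Z^d$ that is asymmetric along one axis and symmetric along the others. For $d\ge 6$ and every density, the environment viewed from the tagged particle has an invariant measure equivalent to the Bernoulli measure, and the particle has a deterministic speed. For $d\ge30$ we prove an invariance principle. Neither the asymmetry nor the driving force is assumed small. The main tool is a weighted entropy inequality for the law of the environment given the path of the tagged particle.

## 1 Introduction

In the exclusion process with a driven tagged particle, red particles on $\mathbb Z^d$ attempt jumps of size $z$ at rate $p(z)$, and one tagged particle attempts them at rate $q(z)$. An attempt succeeds only if the target site is empty. The red particles start from a Bernoulli measure. The basic questions are whether the displacement $D_t$ of the tagged particle has a speed, whether its fluctuations are Gaussian, and what the particle sees after a long time.

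When $p=q$, the Bernoulli measures are invariant and ergodic for the environment viewed from the tagged particle, which gives the law of large numbers [17]. Central limit theorems were proved for symmetric rates [7], for mean-zero rates [19], and for rates with a drift in $d\ge3$ [18]. All these arguments start from the explicit invariant measure.

When $p\ne q$, in general no such formula is available. For symmetric $p$, Landim, Olla and Volchan [9] solved the nearest-neighbor case on $\mathbb Z$ and conjectured ballistic motion in the other cases. Loulakis [14, 15] studied the response to a small force in $d\ge3$, for symmetric and for mean-zero $p$. Komorowski and Olla [8] constructed the steady state for environments with a spectral gap, which the exclusion process does not have. Related one-dimensional models with overtaking are analyzed in [2, 16].

Less is known when $p$ has a drift. Wang [20] used couplings and estimates of currents on $\mathbb Z$ to prove ballistic behavior in three regimes, and identified the unknown invariant measures as the main obstacle to going further. There are three difficulties. The environment has no duality to work with. The tagged particle disturbs it at a constant rate. The tagged particle may also travel at the velocity of its own disturbances, so it need not escape from them.

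In this article, we treat every finite-range $q$ and every density, provided the red particles have at least five directions in which they move symmetrically. This includes the infinite-temperature driven lattice gas [5] in $d\ge6$, whose planar version is studied in [10]. We construct the invariant measure and prove the law of large numbers (Theorem 2.1). We then give a criterion for ballistic motion (Theorem 2.2) and, in higher dimension, an invariance principle (Theorem 2.3).

The idea is to show that the entropy produced by the tagged particle spreads and decays almost as the square of a solution of the heat equation does. Localizing entropy and estimating its boundary flux goes back to Holley and Stroock [4] and Fritz [3]. Our weights are modeled on the weighted energy estimates for parabolic equations [1]. The new step is a bound on the flux with an asymptotically sharp constant, which can be applied to the conditional law of the environment given the path.

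## 2 Notation and Results

Write $\mathbb Z^d=\mathbb Z^k\times\mathbb Z^n$ and $x=(x^\parallel,x^\perp)$. A *layer* is a set $\{x^\parallel\}\times\mathbb Z^n$. A *transverse edge* is a pair of neighbors in one layer. We assume:

**A1** (Finite range) $p$ and $q$ are nonnegative and finitely supported in $\mathbb Z^d\setminus\{0\}$.

**A2** (Transverse symmetry) $p(z)=1$ for the $2n$ unit vectors with $z^\parallel=0$. Every other $z$ with $p(z)>0$ has $z^\perp=0$. We call these other jumps *longitudinal*.

**A3** (Dimension) $n\ge5$.

The longitudinal rates are arbitrary and may be totally asymmetric. The value $1$ in A2 only fixes the unit of time.

The environment process $\xi_t$ on $\{0,1\}^{\mathbb Z^d\setminus\{0\}}$ is the Feller process with generator

$$Lf(\xi)=\sum_{x,y\ne0}p(y-x)\xi_x(1-\xi_y)\big(f(\xi^{x,y})-f(\xi)\big)+\sum_zq(z)(1-\xi_z)\big(f(\theta_z\xi)-f(\xi)\big).$$

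Here $\xi^{x,y}$ is $\xi$ with the values at $x,y$ exchanged, $(\theta_z\xi)_x=\xi_{x+z}$ for $x\ne-z$, and $(\theta_z\xi)_{-z}=\xi_z$.

Fix $\rho\in(0,1)$, and let $\mu$ be the Bernoulli measure of density $\rho$ on any set of sites. We write $\mathbb P^\sigma$ for the law of the process started from $\sigma$, put $\mathbb P=\mathbb P^\mu$, and let $\nu_t$ be the law of $\xi_t$ under $\mathbb P$. The norm $\|\sigma\|$ of a signed measure is the mass of $|\sigma|$. Finally, $\Pi_K\sigma$ is the product of the marginal of $\sigma$ on $\{|x|\le K\}$ with $\mu$ on $\{|x|>K\}$.

**Theorem 2.1** (Invariant Measure and Law of Large Numbers). *Assume A1–A3. The environment process has exactly one invariant probability measure $\nu$ that is absolutely continuous with respect to $\mu$. It is ergodic and equivalent to $\mu$. For every $\beta<n/2-2$ there is $C$ such that $\|\nu-\Pi_K\nu\|\le CK^{-\beta/2}$ for all $K\geq 1$. Moreover,*

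$$\lim_{t\to\infty}\frac{D_t}t=v:=\sum_zz\,q(z)\,\nu(\xi_z=0),\qquad\mathbb P^\mu\text{-a.s.}$$

**Theorem 2.2** (Ballistic Behavior). *Assume also that $k=1$, that $p,q$ are nearest-neighbor, and that $q$ is positive on all unit vectors. Put $m_p=\sum zp(z)$ and $m_q=\sum zq(z)$. If $m_q\ne0$ and $m_q\cdot m_p\ge0$, then $v\ne0$.*

**Theorem 2.3** (Invariance Principle). *Assume A1, A2 and $n\ge29$. Then $\|\nu_t-\nu\|\le Ct^{-2}$. Under $\mathbb P^\mu$ and under $\mathbb P^\nu$, the process $T^{-1/2}(D_{Tt}-vTt)$, $t\ge0$, converges weakly to a Brownian motion as $T\to\infty$. Its covariance matrix is positive definite on the linear span of the support of $q$.*

**Remark 1.** For $k=1$ the conditions on $n$ read $d\ge6$ and $d\ge30$. We do not expect them to be optimal. Our method does not cover low dimensions, in particular the one-dimensional model of [20], or rates $p$ that are asymmetric in all coordinates.

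The proof has three parts. Section 3 bounds the contribution of one edge to the change of a weighted entropy. Section 4 builds weights from the past of the tagged particle and shows that the distant environment is close to $\mu$. Sections 5 and 6 deduce the theorems. An estimate on densities near the tagged particle is postponed to Appendix A.

## 3 Entropy Flux through an Edge

In this section $\pi=f\mu$ is a probability measure on $\{0,1\}^{\mathbb Z^d}$ with a positive local density $f$, and $g=\sqrt f$. Let $\chi=\rho(1-\rho)$ and

$$I(u)=u\log\frac u\rho+(1-u)\log\frac{1-u}{1-\rho}.$$

For a set $\Lambda$, let $f_\Lambda$ be the density of the marginal on $\Lambda$. The conditional relative entropy given $\eta_\Lambda$ is

$$H_\Lambda=\pi[\log\varphi],\qquad\varphi=f/f_\Lambda.$$

It is nonnegative and decreasing in $\Lambda$.

Let $w:\mathbb Z^d\to(0,\infty)$ tend to infinity, and enumerate the sites in nondecreasing order of $w$. Put $\Lambda_\lambda=\{w\le\lambda\}$ and

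$$h_x=\pi\big[I\big(\pi(\eta_x=1\mid\text{values at the sites before }x)\big)\big].$$

By the chain rule, the weighted entropy has the two expressions

$$\mathcal H_w(\pi):=\int_0^\infty H_{\Lambda_\lambda}\,d\lambda=\sum_xw(x)h_x.\tag{3.1}$$

A jump from $x$ to $y$ at rate one contributes

$$T_{x\to y}=\pi\Big[\eta_x(1-\eta_y)\log\frac{\varphi(\eta^{x,y})}{\varphi(\eta)}\Big]$$

to the time derivative of $H_\Lambda$. For $e=\{x,y\}$ let $\mathcal D_e=\frac12\mu[(g(\eta^{x,y})-g(\eta))^2]\le1$. The inequalities $\log t\le t-1$ and $\log t\le2(\sqrt t-1)$ give, respectively,

$$T_{x\to y}\le0\ \ \text{ if }x,y\in\Lambda,\qquad T_{x\to y}\le\pi[\eta_y-\eta_x]-\mathcal D_e\ \ \text{ if }x,y\notin\Lambda.\tag{3.2}$$

It remains to treat edges across the boundary of $\Lambda=\Lambda_\lambda$. Let $x\in\Lambda$ and $y\notin\Lambda$, and let $\mathcal G$ be generated by $\eta_{\Lambda\setminus\{x\}}$. Given $\mathcal G$, let $u,u'$ be the conditional probabilities of $\eta_x=1$ and of $\eta_y=1$. Let $\alpha,\alpha'$ be those of $(\eta_x,\eta_y)=(1,0)$ and of $(0,1)$. Put $\epsilon=|\sqrt\alpha-\sqrt{\alpha'}|$. Then $|u-u'|=|\alpha-\alpha'|\le2\epsilon$, and convexity gives

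$$\pi[I(u)]\ge h_x,\qquad\pi[I(u')]\le h_y,\qquad\pi[\epsilon^2]\le\mathcal D_e.\tag{3.3}$$

### 3.1 Longitudinal Jumps

A crude bound is enough for the asymmetric jumps. Put $m_x=(\pi[\eta_x]-\rho)\mathbb 1\{x\notin\Lambda_\lambda\}$.

**Lemma 3.1.** *There are $c,C>0$, depending on $\rho$, such that if $|w(x)-w(y)|\le c\,w(x)$, then*

$$\int_0^\infty(T_{x\to y}-m_y+m_x)\,d\lambda\le C|w(x)-w(y)|(h_x+h_y).$$

*Proof.* By exchanging particles and holes, we may assume that $x$ precedes $y$. By (3.2), the levels $\lambda<w(x)$ contribute at most $-w(x)\mathcal D_e$, and the levels $\lambda\ge w(y)$ at most zero.

For the remaining levels let $u_0=\pi(\eta_y=1\mid\mathcal G,\eta_x=0)$. Using $\log t\le t-1$ and changing variables from $\eta$ to $\eta^{x,y}$, we get

$$T_{x\to y}\le\frac{1-\rho}\rho\,\pi[uu_0]-\pi[\eta_x(1-\eta_y)].$$

Since $\pi[\eta_x(1-\eta_y)+\eta_y]=\pi[u+(1-u)u_0]$, it follows that

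$$T_{x\to y}-m_y\le\frac1\rho\,\pi[(u-\rho)(u_0-\rho)]\le C\pi\big[(u-\rho)^2+(1-u)(u_0-\rho)^2\big].$$

For the last step, consider separately $u\le(1+\rho)/2$ and $u>(1+\rho)/2$. All sites of $\Lambda$ precede $y$. So Pinsker's inequality and (3.3) bound the right side by $C(h_y+\mathcal D_e)$. After integration in $\lambda$, the term $\mathcal D_e$ is absorbed by $-w(x)\mathcal D_e$ if $c$ is small. $\square$

### 3.2 Transverse Exchanges

Here the constant matters. Fix a small $\delta>0$. A *cube* is an $n$-dimensional cube in a layer. It is *bad* if its density differs from $\rho$ by more than $\delta$. Write $T_e=T_{x\to y}+T_{y\to x}$.

**Lemma 3.2.** *Let $e=\{x,y\}$ be a transverse edge, with $x$ before $y$. Suppose that $\Delta=w(y)-w(x)\le c_\delta w(x)$. Then*

$$\int_0^\infty T_e\,d\lambda\le\Delta(h_y-h_x)+\frac{\Delta^2}{w(y)}S_e-\delta w(y)\mathcal D_e\tag{3.4}$$

*with $S_e=C_\delta h_y$. Suppose further that $w>w(y)$ on a cube $Q$ of side $\ell\ge\ell_\delta$, contained in the layer of $e$ and in the ball of radius $10n\ell$ about $x$. Then (3.4) holds with*

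$$S_e=(2+C\delta)h_y+C_\delta\mathcal E,\qquad\mathcal E=\pi(Q\text{ is bad})+\ell\sum_{e'}\mathcal D_{e'}.\tag{3.5}$$

*The sum is over the edges of this layer within distance $20n\ell$ of $x$, and $C$ does not depend on $\delta$.*

*Proof.* Let $\mathcal K=\pi[\log(f(\eta)/f(\eta^{x,y}))]$, so that $\mathcal K\ge4\mathcal D_e$. For $\lambda<w(x)$ we have $T_e=-\mathcal K$. For $w(x)\le\lambda<w(y)$ we have

$$T_e=\Phi-\mathcal K,\qquad\Phi=\pi[(u-u')I'(u)].$$

By convexity of $I$ and (3.3), $\Phi\ge h_x-h_y$. Hence

$$T_e\le h_y-h_x+2(\Phi-\mathcal K)+\mathcal K.\tag{3.6}$$

We estimate $\Phi-\mathcal K$ and then integrate.

*Step 1: truncation.* By the log-sum inequality, $\Phi-\mathcal K\le\pi[Y]$, where

$$Y=(\alpha-\alpha')\big(I'(u)-\log(\alpha/\alpha')\big).$$

If $\alpha>\alpha'$, then $1-u\ge\alpha'$ gives $Y\le(\alpha-\alpha')\log(C/\alpha)\le C\epsilon$. If $\alpha<\alpha'$, the same bound follows from $u\ge\alpha$.

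Let $\mathcal N=\{|u'-\rho|>2\delta\}$ and $F=I'(u')\mathbb 1_{\mathcal N^c}$. We claim that

$$Y\le(\alpha-\alpha')F+C_\delta\epsilon^2+C\epsilon\mathbb 1_{\mathcal N}.$$

On $\mathcal N$ this was just shown. On $\mathcal N^c\cap\{|u-u'|\le\delta\}$, use that $I'$ is Lipschitz near $\rho$. In the remaining case $\epsilon\ge\delta/2$, so $Y\le C\epsilon$ suffices.

Let $\mathbb 1_{10},\mathbb 1_{01}$ indicate the values of $(\eta_x,\eta_y)$, and let $\|\cdot\|_2$ be the norm of $L^2(\mu)$. Since $F$ is $\mathcal G$-measurable,

$$\pi[(\alpha-\alpha')F]=\mu\big[\mathbb 1_{10}F\,\big(g(\eta)^2-g(\eta^{x,y})^2\big)\big].$$

The Cauchy–Schwarz inequality therefore gives

$$\Phi-\mathcal K\le\sqrt{\mathcal D_e}\,\Big(\|gF\mathbb 1_{10}\|_2+\|gF\mathbb 1_{01}\|_2+C\sqrt{\pi(\mathcal N)}\Big)+C_\delta\mathcal D_e.\tag{3.7}$$

Denote the bracket by $W$. Taylor's formula and (3.3) give

$$\chi\,\pi[F^2]\le(2+C\delta)h_y,\qquad\pi(\mathcal N)\le C_\delta h_y.\tag{3.8}$$

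In particular $W^2\le C_\delta h_y$.

*Step 2: use of the cube.* The cube $Q$ is disjoint from $\Lambda\cup\{y\}$. For distinct $z,z'\in Q$, exchange $x$ with $z$ and $y$ with $z'$. This permutation preserves $\mu$ and every $\mathcal G$-measurable function. It is a product of $O(\ell)$ neighbor exchanges, each edge being used a bounded number of times. So it changes $g$ by at most $C\sqrt{\mathcal E}$ in $L^2(\mu)$.

Average over $z,z'$ in the quadratic mean. Unless $Q$ is bad, the average of $\eta_z(1-\eta_{z'})$ is at most $\chi+2\delta$. Thus

$$\|gF\mathbb 1_{10}\|_2\le\sqrt{(\chi+2\delta)\pi[F^2]}+C\sqrt{\mathcal E},$$

and likewise for $\mathbb 1_{01}$.

Apply the same argument to $\eta_y\mathbb 1_{\mathcal N_+}$, where $\mathcal N_+=\{u'>\rho+2\delta\}$. It gives

$$\sqrt{(\rho+2\delta)\pi(\mathcal N_+)}\le\|g\eta_y\mathbb 1_{\mathcal N_+}\|_2\le\sqrt{(\rho+\delta)\pi(\mathcal N_+)}+C\sqrt{\mathcal E}.$$

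Together with the analogous bound for holes, this yields $\pi(\mathcal N)\le C_\delta\mathcal E$. By (3.8), $W^2\le(8+C\delta)h_y+C_\delta\mathcal E$.

*Step 3: integration.* Both bounds on $W$ are uniform in $\lambda$. Write $\bar W$ for either of them. For small $c_\delta$, (3.2), (3.6) and (3.7) give

$$\int_0^\infty T_e\,d\lambda\le\Delta(h_y-h_x)+2\Delta\bar W\sqrt{\mathcal D_e}-(4-2\delta)w(y)\mathcal D_e.$$

Finally, $2\Delta\bar W\sqrt{\mathcal D_e}\le(4-3\delta)w(y)\mathcal D_e+\Delta^2\bar W^2/((4-3\delta)w(y))$. $\square$

## 4 The Environment Far from the Tagged Particle

### 4.1 Construction and Main Estimate

We work in the fixed frame, with the tagged particle at $X_t=D_t$. Set $X_t=0$ for $t<0$. Attach independent Poisson clocks to the transverse edges, to the longitudinal jumps, and to the jumps of the tagged particle. A transverse clock exchanges the two values on its edge.

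It is convenient to keep an unused bit at the site of the tagged particle. So $\eta_0\sim\mu$ on all of $\mathbb Z^d$, and clocks of edges containing $X_t$ are ignored. A jump of the tagged particle exchanges the values at its old and new positions. Then $\xi_t(x)=\eta_t(X_t+x)$ for $x\neq0$.

A cube is *dyadic* if it belongs to the standard dyadic partitions of its layer. Given $B\ge5$, let $\mathcal B_\ell(t)$ be the event that some dyadic cube of side $\ell$ within distance $\ell^B$ of $X_t$ is bad for $\eta_t$. Put

$$V_t=1+\sup_{s\ge0}\frac{|X_t-X_{t-s}|}{1+s},\qquad Z_t=V_t^B+\sum_{\ell=1,2,4,\dots}\ell^B\,\mathbb 1_{\mathcal B_\ell(t)}.$$

**Lemma 4.1.** *For all $\delta,B,b$ there is $C$ such that, for $\tau\ge1$ and $0\le S\le\tau^b$,*

$$\mathbb E\Big(\int_S^{S+\tau}Z_t\,dt-C\tau\Big)_+\le C\tau^{-b}.$$

*Proof.* See Appendix A. $\square$

For Theorem 2.3 we need to condition on slightly more than the path. Fix $0\le S<T$, and deterministic times $t_1,\dots,t_J\le S$. At time $t_j$ we may reveal a random bit. Given the whole past, its law depends only on the earlier bits and on $\xi_{t_j}$ in the ball of radius $\varrho\ge1$. Let $\mathcal X_t$ be generated by the path and the bits up to time $t$, and possibly by an independent coin tossed at time zero. For Theorem 2.1 we take $S=J=0$.

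Given $0<\beta<n/2-2$, choose

$$\gamma\in(4,n),\quad a\in(1,\gamma/2-1),\quad\kappa\in(1/a,1)$$

so that $\vartheta=\gamma/2-1-a$ satisfies $\kappa\vartheta=\beta$. This is possible because $n\geq5$.

**Theorem 4.1.** *There are $\delta,B,C$ with the following property. Let $\tau=T-S$, with $\tau\ge\varrho^2$ if $J\geq1$. Let $\Theta\in\mathcal X_S$, and let $\sigma=\mathbb P(\Theta,\ \xi_T\in\cdot)$. Then for all $K\ge1$,*

$$\|\sigma-\Pi_K\sigma\|^2\le C\,\mathbb E[\mathbb 1_\Theta Z_T]\bigg(K^{-\beta}\!\int_S^T\!\frac{\mathbb E[\mathbb 1_\Theta Z_t]\,dt}{(1+T-t)^{a\kappa}}+\tau^{-\beta}\!\int_0^S\!\frac{\mathbb E[Z_t]\,dt}{(1+T-t)^{a\kappa}}+J^2\Big(\frac{\varrho^2}\tau\Big)^\beta\bigg).\tag{4.1}$$

The rest of this section is the proof. The constants are chosen in the order $N,B,\delta,\varepsilon,M,s_0$, and do not depend on $S,T,K,J,\varrho$.

### 4.2 The Weights

For $s\ge0$ and $x\in\mathbb R^d$, put

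$$\Gamma_s(x)=(s+s_0)^{-\gamma/2}(1+y)^{-N},\qquad y=\frac{|x^\perp|^2+|x^\parallel|/M}{4N(s+s_0)},\qquad R^2=(s+s_0)(1+y).$$

Below, $\nabla$ and $\Delta_\perp$ are the continuous gradient and Laplacian in $x^\perp$. With $z=y/(1+y)$, differentiation gives

$$(s+s_0)\frac{(\partial_s-\Delta_\perp)\Gamma}\Gamma\ge\frac{n-\gamma}2-\Big(\frac n2+1\Big)z+Nz^2\ge\frac{n-\gamma}4,\tag{4.2}$$

once $N\geq n$ is large. Also $|\nabla^j\Gamma|\le C\Gamma R^{-j}$ for $j\le3$. A longitudinal jump changes $\log\Gamma$ by at most $C/(MR^2)$. These constants $C$ do not depend on $M$ or $s_0$.

Let $\mathsf m(t)=K^\vartheta(1+T-t)^a$ for $t>S$, and $\mathsf m(t)=(K\vee\tau)^\vartheta(1+T-t)^a$ for $t\le S$. Define

$$U_t(x)=\int_{-1}^t\mathsf m(s)\,\Gamma_{t-s}(x-X_s)\,ds+\frac{\tau^{\gamma/2}}J\sum_{t_j\le t}\Gamma_{t-t_j+\varrho^2}(x-X_{t_j}),\qquad w_t=U_t^{-\kappa}.$$

The sum is absent if $J=0$. Keeping only $s\in[t-1,t]$ shows that

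$$w_t(x)\le C\,\mathsf m(t)^{-\kappa}(V_t+|x-X_t|)^{2N}.\tag{4.3}$$

Let $A=A_t(x)$ be the average of $R^{-2}$ over the terms of $U_t(x)$, each weighted by its contribution. Put

$$r=r_t(x)=\big(s_0+|x-X_t|/V_t\big)^{1/2}.$$

By the definition of $V_t$, every term has $R\ge c_Mr$. So $A\le C_Mr^{-2}$, and each of $w,A,r$ varies by a bounded factor over transverse distances of order $c_Mr$. Summing the bounds on $\Gamma$, we get

$$|\nabla w|^2\le CAw^2,\qquad|\nabla^2w|\le CAw,\qquad|\nabla^3w|\le C_MAw/r.\tag{4.4}$$

A longitudinal jump changes $w$ by at most $CAw/M$. From (4.2), $(\partial_t-\Delta_\perp)U\ge cAU$. Hence

$$\partial_tw-\Delta_\perp w+\frac{1+\kappa}\kappa\,\frac{|\nabla w|^2}w\le-c_0Aw,\tag{4.5}$$

where $c_0>0$ does not depend on $M$ or $s_0$. Since $\kappa<1$, we can fix $\delta$ so that the constant $2+C\delta$ in (3.5) is at most $(1+\kappa)/\kappa$.

### 4.3 Evolution of the Conditional Law

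We first modify the process. After every move, resample from $\mu$ all sites outside a large fixed box. Also resample each site inside the box at a small positive rate. The conditional law $\pi_t$ of $\eta_t$ given $\mathcal X_t$ is then a finite-dimensional piecewise deterministic process, with a positive local density between jumps. Resampling a site cannot increase $H_\Lambda$. All bounds below are uniform in this modification, which we remove at the end.

**Lemma 4.2.** *Between the times $t_j$, the following process is an $\mathcal X_t$-supermartingale:*

$$\mathcal H_{w_t}(\pi_t)-C\int_0^t\mathsf m(s)^{-\kappa}\,\mathbb E[Z_s\mid\mathcal X_s]\,ds.$$

*Proof.* The drift has three parts: the tagged particle, the red particles, and the motion of the weights. By (3.1), the last equals $\sum_xh_x\partial_tw(x)$ for almost every $t$.

*The tagged particle.* Let $c_z=q(z)(1-\eta(X_t+z))$. The effect of observing the path is that $\pi$ jumps to $c_z\pi/\pi[c_z]$ at rate $\pi[c_z]$, and otherwise moves with velocity $-\sum_z(c_z-\pi[c_z])\pi$. This changes the relative entropy of the marginal on a set $\Lambda$ at the mean rate

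$$\sum_z\pi\Big[c_z^\Lambda\log\frac{c_z^\Lambda}{\pi[c_z]}\Big]\in[0,C],\qquad c_z^\Lambda=\pi[c_z\mid\eta_\Lambda].$$

The exchange that accompanies a jump changes $H_\Lambda$ by at most $C$. Both effects on $H_\Lambda$ vanish if $\Lambda$ contains all sites within the range of $q$ from $X_t$. By (4.3), the total contribution is at most $C\mathsf m(t)^{-\kappa}V_t^{2N}$.

The edges containing $X_t$ are inactive. We nevertheless include their bounds from Section 3 in the sums below, at the cost of an error of the same order.

*Longitudinal jumps.* For each $\lambda$ and $z$ we have $\sum_x(m_{x+z}-m_x)=0$. By Lemma 3.1, these jumps contribute at most $CM^{-1}\sum_xAwh_x$.

*Transverse exchanges.* Call $e=\{x,y\}$, with $x$ before $y$, *flat* if $|\nabla w(x)|^2\le\varepsilon A(x)w(x)^2$. For a flat edge we use the first part of Lemma 3.2. For large $s_0$, the middle term of (3.4) is at most $C_\delta\varepsilon Awh_y$.

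For any other edge, let $\ell$ be the largest power of two not exceeding $r(x)^{1/(n+2)}$. Move a distance $4\sqrt n\,\ell$ from $x$ in the direction $\nabla w(x)$. The ball of radius $2\sqrt n\,\ell$ about this point contains a dyadic cube $Q$ of side $\ell$. On this ball, (4.4) gives

$$w-w(x)\ge2\sqrt n\,\ell\,|\nabla w(x)|-CAw\ell^2.$$

Since the edge is not flat and $\ell/r$ is small, we have $w>w(y)$ on $Q$ for large $s_0$. So (3.5) applies.

In the resulting errors, a given $\mathcal D_{e'}$ occurs with total coefficient at most $C_{\delta,M}w\ell^{n+1}r^{-2}\le C_{\delta,M}w/r$. For large $s_0$, this is absorbed by the last term of (3.4).

The edges with a given value of $\ell$ lie within distance $V_t(2\ell)^{2n+4}$ of $X_t$. If $\ell\ge V_t$, a bad $Q$ forces $\mathcal B_\ell(t)$. If $\ell<V_t$, we bound its probability by one. Choose $B$ large in terms of $N$ and $d$. Then (4.3) shows that the bad cubes contribute at most $C\mathsf m(t)^{-\kappa}\mathbb E[Z_t\mid\mathcal X_t]$.

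*Summation.* The sum over edges of $\Delta(h_y-h_x)$ is minus the sum of $h_x$ times the discrete transverse Laplacian of $w$. Also, by (4.4),

$$\sum_{x:\,\{x,y\}\text{ transverse}}(w(y)-w(x))_+^2=|\nabla w(y)|^2+O(A^{3/2}w^2).$$

All remaining terms therefore add up to at most

$$\sum_xh_x\Big[\partial_tw-\Delta_\perp w+(2+C\delta)\frac{|\nabla w|^2}w+\Big(C_\delta\varepsilon+\frac CM+\frac{C_M}{\sqrt{s_0}}\Big)Aw\Big].$$

By (4.5), this is nonpositive if we take $\varepsilon$ small, then $M$ large, and then $s_0$ large. $\square$

*Proof of Theorem 4.1.* Initially $\mathcal H_{w_0}(\pi_0)=0$. At time $t_j$, first add the new term to $U$, which lowers $w$, and then reveal the bit. On average, a bit raises $H_\Lambda$ by at most $\log2$. It does not raise it if $\Lambda$ contains the ball of radius $\varrho$ about $X_{t_j}$. On that ball, $w\le C(J\varrho^\gamma\tau^{-\gamma/2})^\kappa$. Since $\kappa\gamma/2\ge\beta$, all the bits together cost at most $CJ^2(\varrho^2/\tau)^\beta$.

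Apply Lemma 4.2 on $[0,S]$, and then on $[S,T]$ restricted to $\Theta$. This bounds $\mathbb E[\mathbb 1_\Theta\mathcal H_{w_T}(\pi_T)]$ by $C$ times the bracket in (4.1).

If $|x-X_T|>K$, then

$$\Gamma_s(x-X_{T-s})\le R^{-\gamma}\le C(1+s+K/V_T)^{-\gamma/2}.$$

Integrate separately over $s<\tau$ and $s\ge\tau$, and note that the terms attached to the bits add up to at most one. We obtain $U_T(x)\le CV_T^\vartheta$. So $w_T\ge cV_T^{-\vartheta}$ outside the ball $\Lambda$ of radius $K$ about $X_T$. By (3.1) and monotonicity,

$$H_\Lambda(\pi_T)\le CV_T^\vartheta\,\mathcal H_{w_T}(\pi_T).$$

Pinsker's inequality gives $\|\sigma-\Pi_K\sigma\|\le\mathbb E[\mathbb 1_\Theta\sqrt{2H_\Lambda(\pi_T)}]$. Now (4.1) follows from the Cauchy–Schwarz inequality and $V_T^\vartheta\le Z_T$.

Finally, let the box grow to $\mathbb Z^d$ and the resampling rate tend to zero, with $T$ fixed. With probability tending to one, the modified and original processes agree on any finite space-time window. The left side of (4.1) is lower semicontinuous. The expectations on the right converge, because $\mathbb P(\mathcal B_\ell(t))\le C_Te^{-c\ell}$ uniformly in the modification. Indeed, $\eta_t$ differs from a configuration of law $\mu$ at no more than twice a Poisson number of sites, as explained at the start of Appendix A. $\square$

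## 5 Proofs of Theorem 2.1 and Theorem 2.2

We use the following form of the Hewitt–Savage law. A function invariant $\mu$-a.s. under all transverse exchanges in $\mathbb Z^d\setminus\{0\}$ is $\mu$-a.s. constant. The usual proof applies, since these exchanges can move any finite set off itself.

*Proof of Theorem 2.1.* We divide the proof into two steps.

*Step 1: existence.* Let $\bar\nu_T=T^{-1}\int_0^T\nu_t\,dt$. By Lemma 4.1, $\int_0^T\mathbb EZ_t\,dt\le CT$ for $T\ge1$. Apply (4.1) with $S=J=0$ and $\Theta$ the whole space, take square roots, and average over time. Since $a\kappa>1$, the Cauchy–Schwarz inequality gives

$$\|\bar\nu_T-\Pi_K\bar\nu_T\|\le CK^{-\beta/2}.$$

Any weak limit point $\nu$ of $\bar\nu_T$ is invariant and satisfies the same bound. Each $\Pi_K\nu$ is absolutely continuous with respect to $\mu$, hence so is $\nu$.

*Step 2: equivalence and uniqueness.* Let $\nu\ll\mu$ be any invariant probability measure, and let $\{x,y\}$ be a transverse edge avoiding $0$. Consider the clocks of the tagged particle and of the edges meeting $\{x,y\}$. Let $E$ be the event that none of them rings in $[0,t]$. Let $E'$ be the event that the only ring is a single ring of $\{x,y\}$.

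Under $\mathbb P^\nu$, the law of $\xi_t$ given $E'$ is the law of $\xi_t^{x,y}$ given $E$. If $\nu(F)=0$, it follows that $\nu(\xi^{x,y}\in F)\le\mathbb P^\nu(E^c)$, which tends to zero with $t$. Thus $\{d\nu/d\mu=0\}$ is invariant under transverse exchanges up to null sets. So it has $\mu$-measure zero.

Every absolutely continuous invariant probability measure is therefore equivalent to $\mu$. Applying this to restrictions to invariant sets shows that each such measure is ergodic. Distinct ergodic measures are singular, so $\nu$ is unique. In particular $\bar\nu_T\to\nu$.

The process $D_t-\int_0^t\sum_zzq(z)(1-\xi_s(z))\,ds$ is a martingale with variance $O(t)$. The ergodic theorem now gives $D_t/t\to v$ almost surely under $\mathbb P^\nu$. By equivalence, the same holds under $\mathbb P^\mu$. $\square$

*Proof of Theorem 2.2.* Let $u_z(t)=\nu_t(\xi_z=0)$, $u_z=\nu(\xi_z=0)>0$, and $\lambda_z=\log(u_{-z}/u_z)$. On a large torus, the relative entropy of $\nu_t=f_t\mu$ has derivative $\nu_t[L\log f_t]$.

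For the red particles we use the second bound in (3.2), with $\Lambda$ empty. The linear terms telescope, except at the origin. For the tagged particle we use $\log s\le e^{-\lambda_z}s-1+\lambda_z$. For any transverse edge $e$ avoiding $0$, this gives

$$\nu_t[L\log f_t]\le-\mathcal D_e(\nu_t)+(m_p\cdot e_1)\big(u_{e_1}(t)-u_{-e_1}(t)\big)+\sum_zq(z)\big[e^{-\lambda_z}u_{-z}(t)+(\lambda_z-1)u_z(t)\big].$$

The integral of the left side over $[0,T]$ is nonnegative. Divide by $T$, let the torus grow, and then let $T\to\infty$. The functional $\mathcal D_e$ is convex and lower semicontinuous, so

$$\mathcal D_e(\nu)\le(m_p\cdot e_1)(u_{e_1}-u_{-e_1})+\sum_{i=1}^dv_i\lambda_{e_i}.$$

Suppose $v=0$. Then $q(e_1)u_{e_1}=q(-e_1)u_{-e_1}$, so $m_q\cdot m_p\ge0$ makes the right side nonpositive. Hence $d\nu/d\mu$ is invariant under all transverse exchanges, and $\nu=\mu$. But then $v=(1-\rho)m_q\ne0$, a contradiction. $\square$

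## 6 Invariance Principle for the Tagged Particle

### 6.1 Loss of Memory

Let $P_t$ be the semigroup of $\xi_t$. The first lemma says that two laws which are nearly Bernoulli far away overlap after one unit of time.

**Lemma 6.1.** *For each $K$ there is $c>0$ with the following property. If probability measures $\sigma,\sigma'$ satisfy $\|\sigma-\Pi_K\sigma\|\le\frac14$ and $\|\sigma'-\Pi_K\sigma'\|\le\frac14$, then $\|\sigma P_1-\sigma'P_1\|\le2-c$.*

*Proof.* Let $\Lambda$ be a large box centered at $0$, with $0$ removed. Let $G$ be the kernel that permutes each layer of $\Lambda$ uniformly at random. A bounded shift of a binomial variable with many trials changes its law little. So we can choose $\Lambda$ such that $\|(\Pi_K\sigma)G-\mu\|\le\frac14$ for every $\sigma$. Then $\|\sigma G-\sigma'G\|\le1$.

Write each of these permutations as a product of transverse exchanges. With positive probability, those exchanges ring in the prescribed order during $[0,1]$, while the tagged particle's clocks and all other clocks meeting $\Lambda$ are silent. Hence $P_1\ge c\,GP'$, where $P'$ is the evolution under the clocks that do not meet $\Lambda$. It follows that $\|\sigma P_1-\sigma'P_1\|\le2(1-c)+c$. $\square$

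**Lemma 6.2.** *If $n\ge29$, there are $\gamma_0>2$ and $C$ such that the following holds. For $u\ge2$, $0\le s,s'\le u^3$, and every event $F$ determined by $(D_t)_{t\le s}$,*

$$\|\mathbb P(F,\ \xi_{s+u}\in\cdot)-\mathbb P(F)\,\nu_{s'+u}\|\le Cu^{-\gamma_0}.$$

*Proof.* Take $\beta>12$. We may assume $u$ is large. Put $\tau=u/\log^2u$ and $\varrho=\tau^{1/3}$.

Follow two processes started from $\mu$, the first from time $s$ and the second from time $s'$. Restrict the first to $\Theta=F$. Restrict the second to an independent event $\Theta'$ of the same probability. In successive rounds we shrink these events, keeping their probabilities equal to a common value $m$. We stop when $m\le\tau^{-\beta/6}$. We will need at most $J=C\log\tau$ rounds.

In one round, let both processes run for a time $t\in[2\tau,3\tau]$. Apply (4.1) to each, with $T-S=\tau$. By Lemma 4.1, the integral of $\mathbb E[\mathbb 1_\Theta Z]$ over the round is at most $C\tau m$. The integral of $\mathbb EZ$ over each earlier interval of length $\tau$ is at most $C\tau$. By Markov's inequality, we can choose a deterministic $t$ such that both restricted laws, after time $t$ and after time $t+1$, satisfy

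$$\|\sigma-\Pi_K\sigma\|^2\le Cm\big(K^{-\beta}m+J^2\tau^{-\beta/3}\big)\quad\text{for all }K\geq1.\tag{6.1}$$

For a large constant $K$, the right side is at most $m^2/16$. By Lemma 6.1, after time $t+1$ the two marginals on the ball of radius $\varrho$ have a common part of mass at least $cm/2$.

Remove this common part from each process by revealing one bit, whose law depends on the configuration in that ball. The two removed measures have the same image under $\Pi_\varrho$. Multiplication by a $[0,1]$-valued function of the ball commutes with $\Pi_\varrho$. So (6.1) with $K=\varrho$ shows that they differ by at most $CJ\tau^{-\beta/6}$. Later evolution cannot increase this difference.

Each round multiplies $m$ by at most $1-c/2$. The procedure therefore stops within $C\log\tau$ rounds, before time $u$ has elapsed. The total error is $O(\tau^{-\beta/6}\log^2\tau)$, and $\beta/6>2$. $\square$

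### 6.2 Proof of Theorem 2.3

*Proof.* Taking $s=0$ in Lemma 6.2 shows that $\nu_t$ is Cauchy in total variation. Its limit is $\nu$, and $\|\nu_t-\nu\|\le Ct^{-\gamma_0}$. It is therefore enough to prove the invariance principle under $\mathbb P^\nu$.

The increments $Y_i=D_i-D_{i-1}-v$ are then stationary and centered, and have all moments. Consider an event determined by at most $u^{5/2}$ consecutive increments, and an event determined by the increments after a further gap $u$. By Lemma 6.2 and the bound on $\|\nu_u-\nu\|$, their covariance is $O(u^{-\gamma_0})$. By truncation, the same holds for products of at most four coordinates of the $Y_i$, with any exponent $\gamma_1\in(2,\gamma_0)$.

Split each such product at its largest gap and sum. For some matrix $\Sigma$ we get

$$\operatorname{Cov}(Y_1+\dots+Y_m)=m\Sigma+O(1),\qquad\mathbb E^\nu|Y_1+\dots+Y_m|^4\le Cm^2.\tag{6.2}$$

The second bound gives tightness, with continuous limits.

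For the finite-dimensional laws we use Bernstein's blocks, of length about $T^{3/4}$, separated by gaps of length about $T^{1/2}$. The gaps are negligible in $L^2$. The joint characteristic function of the blocks factorizes up to an error $O(T^{1/4-\gamma_0/2})$. By (6.2), Lyapunov's theorem applies to independent copies of the blocks. This proves convergence to Brownian motion with covariance $\Sigma$.

Suppose that $l\cdot\Sigma l=0$ for a vector $l$. By (6.2), $\operatorname{Var}(l\cdot D_t)$ is bounded. So $G_s(\xi)=\mathbb E^\xi[l\cdot(D_s-vs)]$ is bounded in $L^2(\nu)$. The martingale representation with respect to the Poisson clocks gives

$$\operatorname{Var}(l\cdot D_t)\ge\int_0^t\nu\Big[\sum_{\{x,y\}}\big(G_s(\xi^{x,y})-G_s(\xi)\big)^2+\sum_zq(z)(1-\xi_z)\big(l\cdot z+G_s(\theta_z\xi)-G_s(\xi)\big)^2\Big]ds,$$

where the first sum is over transverse edges avoiding $0$.

The integrand tends to zero along a sequence of times, and it is convex in $G_s$. By Mazur's lemma, suitable convex combinations of these $G_s$ converge almost surely to a function $G$ for which it vanishes. By the Hewitt–Savage law, $G$ is constant. Hence $l\cdot z=0$ whenever $q(z)>0$. $\square$

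## A Appendix

We prove Lemma 4.1 by comparing $\eta_t$ with the ordinary exclusion process $\zeta_t$ that starts from $\eta_0$ and uses the same edge clocks. The process $\zeta_t$ is stationary with law $\mu$, and is independent of the tagged particle's clocks.

A *contact* is a ring of a clock of the tagged particle, or of an edge containing its position. Contacts form a Poisson process of constant rate. Each contact creates at most two discrepancies between $\eta$ and $\zeta$, and no other ring increases their number. Throughout, $\ell$ is a power of two larger than a suitable constant.

The first lemma shows that atypical cubes cost energy wherever they are.

**Lemma A.1.** *Fix a ball of radius $R\ge\ell$. Let $E$ be the event that some dyadic cube of side $\ell$ meeting it has density outside $[\rho-\delta/2,\rho+\delta/2]$. For every probability measure $\pi=g^2\mu$,*

$$\pi(E)\le C\sum_{e\text{ transverse}}\mathcal D_e+CR^de^{-c\ell}.$$

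*Proof.* Let $P$ be a dyadic cube of side $s=2^j\ell$, with $j\ge1$. Let $E_P$ be the event that the densities of $P$ and of one of its $2^n$ children differ by more than $\delta/(4j^2)$. Densities of increasing cubes tend to $\rho$ almost surely. So, up to a null set, $E$ is contained in the union of the $E_P$ over the cubes $P$ meeting the ball.

Condition on the number of particles in $P$ and on the configuration outside $P$. By Hoeffding's inequality, $E_P$ has conditional $\mu$-probability at most $e^{-2a_j}$, where $a_j=cj^{-4}s^n$. The logarithmic Sobolev inequality for symmetric exclusion [11] bounds the conditional relative entropy by $Cs^2\log s\sum_{e\subset P}\mathcal D_e$, uniformly in the number of particles. The entropy inequality gives

$$\pi(E_P)\le Cj^4s^{2-n}\log s\sum_{e\subset P}\mathcal D_e+e^{-a_j}.$$

For each $j$ the cubes are disjoint, and at most $CR^d$ of them meet the ball. Summing over $P$ and $j$ proves the lemma. $\square$

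The second lemma shows that discrepancies are sparse. Let $G_\ell(t)$ be the event that, for every cube $Q\subset\mathbb Z^n$ of side $\ell$, the number of discrepancies in $\mathbb Z^k\times Q$ at time $t$ is at most

$$\ell^{n-1/2}\big(1+\operatorname{dist}(Q,X_t^\perp)/\ell^B\big).$$

It holds trivially for $t\le0$. Put $F_\ell(t)=G_{\ell^2}(t-\ell^4)\setminus G_\ell(t)$.

**Lemma A.2.** *Given the whole past up to time $t-\ell^4$, the event $F_\ell(t)$ has probability at most $Ce^{-\ell}$.*

*Proof.* Label the discrepancies present at time $t-\ell^4$. Delete a label when it is annihilated or involved in a contact. Longitudinal jumps do not change the transverse positions $y_i$ of the labels, and transverse clocks stir them.

Let $\phi_s(y)$ be the probability that the transverse random walk, started from $y$ at time $s$, is in $Q$ at time $t$. Then $\prod_i(1+\phi_s(y_i))$ is a supermartingale. Indeed, on a product of copies of one positive function, the stirring generator is at most the generator of independent walks. This is the computation behind Liggett's comparison inequality [12, Chapter VIII]. Deleting a label only lowers the product.

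So the number $N_Q$ of labels in $\mathbb Z^k\times Q$ at time $t$ satisfies, conditionally on the past,

$$\mathbb E[2^{N_Q}]\le\exp\sum_i\phi_{t-\ell^4}(y_i).$$

The heat kernel bound gives $\phi_{t-\ell^4}(y)\le C\ell^{-n}e^{-\operatorname{dist}(y,Q)/\ell^2}$. On $G_{\ell^2}(t-\ell^4)$, summing over cubes of side $\ell^2$ bounds the exponent by $C\ell^{n-1}d_Q$, where $d_Q=1+\operatorname{dist}(Q,X^\perp_{t-\ell^4})/\ell^B$.

By Markov's inequality and a union bound, $N_Q\le\frac14\ell^{n-1/2}d_Q$ for all $Q$, except with probability $Ce^{-\ell}$. Except with the same probability, there are at most $C\ell^4$ contacts during the interval. They create $O(\ell^4)$ discrepancies and move the tagged particle by $O(\ell^4)$. Since $n\ge5$ and $B\ge5$, the event $G_\ell(t)$ follows. $\square$

*Proof of Lemma 4.1.* We may assume $\tau$ is large. Call a quantity *negligible* if it is $O(\tau^{-b'})$ for every $b'$. Put $\iota=1/(10B+10)$. All integrals below are over $[S,S+\tau]$.

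For large $\ell$, the event $\mathcal B_\ell(t)$ implies one of two things. Either $G_\ell(t)$ fails, or $\zeta_t$ is in the event $E$ of Lemma A.1 for the ball of radius $\ell^B$ about $X_t$.

*Step 1: discrepancies.* With $\ell_j=\ell^{2^j}$, we have

$$G_\ell(t)^c\subset\bigcup_{j\ge0}F_{\ell_j}\Big(t-\sum_{i<j}\ell_i^4\Big).$$

In particular $\mathbb P(G_\ell(t)^c)\le Ce^{-\ell}$. The terms with $\ell_j>\tau^\iota$ have negligible expected integral.

For the other terms, apply Lemma A.2 along arithmetic progressions of step $\ell_j^4$, and average over the starting point by Jensen's inequality. This gives

$$\mathbb E\exp\Big(\ell_j^{-4}\int\mathbb 1_{F_{\ell_j}}\Big)\le\exp\big(Ce^{-\ell_j}(1+\tau\ell_j^{-4})\big).$$

Thus, outside an event of negligible probability, $\int\mathbb 1_{G_\ell^c}\le C\tau e^{-\ell}+\tau^{1/2}$.

*Step 2: the stationary process.* Let $\ell\le\tau^\iota$ and $R=\ell^{B+1}$. Condition on the clocks of the tagged particle. Except with negligible probability, they ring at most $C\tau$ times in the window and at most $C\tau^{b+1}$ times before it.

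Cut the window at every $R$-th ring. During each piece, the ball of radius $\ell^B$ about $X_t$ stays in a ball of radius $CR$ centered on the grid $R\mathbb Z^d$. There are at most $\tau^Ce^{C\tau/R}$ possible sequences of such balls.

Fix one sequence, and let $E(t)$ be the corresponding event of Lemma A.1. The Feynman–Kac bound [6, Appendix 1, Section 7] states that, for a bounded time-dependent potential $\Psi$,

$$\log\mathbb E\exp\int\Psi_t(\zeta_t)\,dt\le\int\sup_{\mu[g^2]=1}\big\{\mu[\Psi_tg^2]-\mathcal D(g)\big\}\,dt.$$

Here $\mathcal D(g)\ge\sum_{e\text{ transverse}}\mathcal D_e$ is the Dirichlet form of $\zeta$. Take $\Psi_t=c\mathbb 1_{E(t)}$ with $c$ small. By Lemma A.1, the right side is at most $C\tau R^de^{-c\ell}$.

A union bound now shows that, except with negligible probability, all the sequences satisfy

$$\int\mathbb 1_{E(t)}(\zeta_t)\,dt\le C\big(\tau/R+\tau R^de^{-c\ell}+\log^2\tau\big).$$

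Together with Step 1, this gives $\int\mathbb 1_{\mathcal B_\ell}\le C\tau\ell^{-B-1}$ for all $\ell\le\tau^\iota$. For bounded $\ell$ this is trivial. So these scales contribute at most $C\tau$ to $\int Z_t\,dt$. On the exceptional event their contribution is bounded by a power of $\tau$.

*Step 3: the remaining terms.* For $\ell>\tau^\iota$, a union bound over the possible positions of the cube gives $\mathbb P(\mathcal B_\ell(t))\le C(1+t+\ell^B)^de^{-c\ell}$. The expected contribution of these scales is negligible.

Finally, $V_t\le C(1+\sup_sN_{t,s}/(1+s))$, where $N_{t,s}$ counts the rings of the tagged particle's clocks in $[t-s,t]$. This supremum has exponential tails. Except with negligible probability, throughout the window it is at most $\tau^\iota$, and the values $s>\tau^\iota$ contribute at most a constant. After these truncations, its $B$-th power has bounded mean, is at most $\tau^{\iota B}$, and has range of dependence $\tau^\iota$. Hoeffding's inequality gives $\int V_t^B\,dt\le C\tau$ except with negligible probability. The exceptional event contributes a negligible expectation, by the Cauchy–Schwarz inequality. $\square$
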